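\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Gr\"unbaum's Inequality For Non-Central Cuts Of Sections And Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Letwin and Yaskin bounded the proportion of a convex body that lies beyond a hyperplane at a given relative distance from the centroid. We prove sharp lower and upper bounds of this kind for central sections and for projections of every dimension. We also show that the truncated cone giving the upper bound has a unique ratio of homothety, and we determine exactly when it is a cone. For the body itself, this gives the upper bound in closed form beyond a threshold of order $\log n$, and through a single root of an explicit polynomial below that threshold.
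\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset\RR^n$ be a \emph{convex body}, that is, a compact convex set with interior points, and let $g(K)=|K|^{-1}\int_K X\,dX$ be its \emph{centroid}. We write $|\cdot|$ for volume in the appropriate dimension. Suppose that $g(K)=0$. Gr\"unbaum \cite{G} proved that each half-space $\xi^+=\{X:\langle X,\xi\rangle\ge0\}$ contains at least the proportion $(n/(n+1))^n$ of $K$. Two extensions of this theorem concern us here.

In the first, $K$ is replaced by a set of lower dimension. Let $E$ be a $k$-dimensional subspace, let $\xi\in E$ be a unit vector, and let $L$ be either the section $K\cap E$ or the orthogonal projection $K|E$. Then
\begin{equation}\label{MSZ}
|L\cap\xi^+|\ge\Big(\frac{k}{n+1}\Big)^k|L|.
\end{equation}
This is due to Stephen and Zhang \cite{SZ} for projections, and to Myroshnychenko, Stephen and Zhang \cite{MSZ} for sections, following \cite{FMY} and \cite{MNRY}. The difficulty is that the origin need not be the centroid of $L$. For other recent versions of Gr\"unbaum's inequality see \cite{AMMY}, \cite{BOS}, \cite{FLLMT}, \cite{MRTY}.

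In the second extension, the hyperplane is moved off the centroid. For $\alpha\in(-1,n)$ put
\[
H_\alpha^+=\{X:\langle X,\xi\rangle\ge\alpha h_L(-\xi)\},
\]
where $h_L$ is the support function. For $L=K$, Letwin and Yaskin \cite[Theorem 4]{LY} gave sharp bounds for $|K\cap H_\alpha^+|/|K|$, extending the planar result of Shyntar and Yaskin \cite{SY}. For $\alpha>0$ and $n\ge3$ their upper bound $c(\alpha,n)$ is a supremum over all truncated cones, which they leave unevaluated.

It is natural to ask for one theorem that contains both extensions. What are the best constants in
\[
C_1(\alpha,k,n)\le\frac{|L\cap H_\alpha^+|}{|L|}\le C_2(\alpha,k,n)\,?
\]
Theorem \ref{main} answers this for all $\alpha$, $k$ and $n$. Its case $k=n$ is the theorem of \cite{LY}, and its case $\alpha=0$ is \eqref{MSZ}. The range $\alpha\le0$ follows from \eqref{MSZ} as in \cite{LY}, so the substance lies in the range $\alpha>0$.

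Theorem \ref{const} evaluates the upper bound, and is new also for $k=n\ge 3$. It shows that
\[
c(\alpha,n)=\Big(\frac{n-\alpha}{n+1}\Big)^n\quad\text{if and only if}\quad\sum_{j=0}^{n-1}\Big(\frac{n+1}{n-\alpha}\Big)^j\ge n^2 .
\]
In all other cases with $\alpha>0$, including every $2\le k<n$, the upper bound is the value of an explicit rational function at its only positive critical point. We do not claim a formula in radicals for that point.

The lower bound rests on Jensen's inequality for the quantiles of a concave function on parallel sections. For $k=n$, Jensen's inequality was used to prove Gr\"unbaum's theorem in \cite{FLLMT}, and the comparison with a tangent cone comes from \cite{LY}. The upper bound uses the bisection method of Lov\'asz and Simonovits \cite{LS}, in the extreme point form of Fradelizi and Gu\'edon \cite{FG}, followed by an affine majorization in the spirit of \cite{MSZ}.

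\section{Preliminaries}

The \emph{support function} of a compact convex set $L$ is $h_L(\xi)=\max_{X\in L}\langle X,\xi\rangle$. We use the Brunn--Minkowski inequality, with its equality case, and Schwarz symmetrization as in \cite{Sch}. If $g(K)=0$, the Minkowski--Radon inequality \cite[p.~58]{BF} says that
\begin{equation}\label{MR}
-K\subset nK .
\end{equation}
For $k=1$ this already answers our question, so we assume $2\le k\le n$ and put
\[
p=k-1,\qquad d=n-k,\qquad t=1+\alpha .
\]
Points of $\RR^n$ are written $X=(x,z,y)\in\RR\times\RR^p\times\RR^d$, with $x=\langle X,\xi\rangle$ and $E=\{y=0\}$.

The first lemma bounds an average over $K$ in terms of a single section.

\begin{lemma}\label{jensen}
Let $g(K)\in E$, $L=K\cap E$ and $\tau=\frac{k+1}{n+1}$. If $F$ is bounded, concave and upper semicontinuous on $K$, then for every $r\in\RR$,
\[
\frac1{|K|}\int_KF\le r+\frac{1}{\tau^k|L|}\int_L(F-r)_+ .
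\]
\end{lemma}

\begin{proof}
We may assume $d\ge1$. For $y\in K|E^\perp$ let $K_y=K\cap(E+y)$ and $\psi(y)=|K_y|^{1/k}$. For $0<u\le\psi(y)$ let
\[
Q(y,u)=\sup\{s:|K_y\cap\{F\ge s\}|\ge u^k\}.
\]
By the Brunn--Minkowski inequality, $\psi$ is concave and $Q$ is jointly concave. Also $Q$ is non-increasing in $u$, and the average of $F$ on $K_y$ is $\int_0^1Q(y,\theta\psi(y))\,k\theta^{k-1}d\theta$. The probability density $\psi^k/|K|$ has mean $0$. Hence Jensen's inequality gives
\[
\frac1{|K|}\int_KF\le\int_0^1Q(0,\theta\bar\psi)\,k\theta^{k-1}d\theta,\qquad\bar\psi=\frac{\int\psi^{k+1}}{\int\psi^k}.
\]
By concavity, $\int\psi^{k+1}\ge\theta^d\int(\theta\psi+(1-\theta)\psi(0))^{k+1}$ for $0<\theta\le1$, where all integrals are over $K|E^\perp$. Differentiating at $\theta=1$ gives $\bar\psi\ge\tau\psi(0)$. So we may replace $\bar\psi$ by $\tau\psi(0)$ above. It remains to use $Q\le r+(Q-r)_+$ and substitute $\theta\tau$ for $\theta$.
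\end{proof}

For $\lambda\ge0$ consider the convex body
\[
K_\lambda=\{(x,z,y):0\le x\le1,\ |z|\le1-x+\lambda x,\ |y|\le1-x\}.
\]
Both $K_\lambda\cap E$ and $K_\lambda|E$ are the same truncated cone, with ratio of homothety $\lambda$. The centroid of $K_\lambda$ is $m(\lambda)\xi$, where
\[
m(\lambda)=\frac{\int_0^1x(1-x)^d(1-x+\lambda x)^p\,dx}{\int_0^1(1-x)^d(1-x+\lambda x)^p\,dx}.
\]
Put $\mu(\lambda)=(\lambda-1)m(\lambda)$ and
\begin{equation}\label{Phi}
\Phi(\lambda)=\frac{\lambda^k-(1+t\mu(\lambda))^k}{\lambda^k-1},
\end{equation}
extended by continuity to $\lambda=1$ and $\lambda=\infty$. When $tm(\lambda)\le1$, this is the proportion of $K_\lambda\cap E$ in $\{x\ge tm(\lambda)\}$. We let $K_\infty$ be the body defined in the same way with $|z|\le x$, so that $m(\infty)=k/(n+1)$.

To compute with $m$, write
\[
P(\lambda)=n\int_0^1(1-x)^d(1-x+\lambda x)^p\,dx=\sum_{j=0}^p\pi_j\lambda^j .
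\]
For $\lambda>0$ let $J$ be a random variable with $\mathbb P(J=j)=\pi_j\lambda^j/P$, and let $M$ and $V$ be its mean and variance. A dot denotes $\lambda\frac{d}{d\lambda}$, so $M=\dot P/P$ and $V=\dot M$. Evaluating beta integrals gives
\begin{equation}\label{rec}
\pi_0=1,\qquad(n-1-j)\pi_{j+1}=(p-j)\pi_j,\qquad(n+1)m=1+M .
\end{equation}
We also set
\begin{gather*}
a=1/\lambda,\qquad\eta=1-a,\qquad I=p-M,\qquad Y=na/P,\qquad U=YM,\\
G=1+\eta M,\qquad W=M(M+1)-V,\qquad\Delta=(n+1)\mu' .
\end{gather*}
All of this, and the next lemma, make sense for real $d\ge0$.

\begin{lemma}\label{poly}
For $\lambda>0$ we have $G>0$, $0<W\le kM^2/p$ and $V\ge IM/p$, and $1/P$ is convex. Moreover,
\begin{gather}
Y=(d+1)a-\eta I,\qquad U=I-\eta V,\label{id1}\\
\Delta=1+M+\eta V=k-U>0,\qquad\dot\Delta=YW,\label{id2}\\
(n+1)(1+\mu)=k\lambda+n/P .\label{id3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{rec}, the ratios $\pi_{j+1}/\pi_j$ are non-increasing and at most $1$. So the tails $q_j=\mathbb P(J\ge j)$ satisfy $q_{j+1}\le\lambda q_j$ and $q_{i+j}\le q_iq_j$, strictly when $i=j=p$. Summing over $j\ge0$, and over $i,j\ge1$, gives $M<\lambda(1+M)$ and $\mathbb E\,J(J-1)<2M^2$. These say that $G>0$ and $W>0$. Since $W=\lambda^2(2P'^2-PP'')/P^2$, the function $1/P$ is convex. By Minkowski's inequality $P^{1/p}$ is convex. This gives $W\le kM^2/p$, which is the same as $V\ge IM/p$.

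Multiply the recurrence in \eqref{rec} by $\lambda^j$ and sum. The result is $a((n-M)P-n)=IP$, which is the first identity in \eqref{id1}. Differentiating it, with $\dot Y=-Y(M+1)$, gives the second. Differentiating $(n+1)\mu=(\lambda-1)(1+M)$ gives $\Delta=1+M+\eta V=k-U$, and then $\dot\Delta=YW>0$. As $\Delta(0)=k-n\pi_1=d/(n-1)\ge0$, we get $\Delta>0$. Finally, \eqref{id3} is the integral of $\Delta=k-nP'/P^2$.
\end{proof}

\section{Main Results}

We begin with a reduction that will be used throughout.

\begin{remark}\label{norm}
It is enough to consider sections. Indeed, replace each fibre $K\cap(X+E^\perp)$, $X\in K|E$, by a $d$-dimensional ball of the same volume centered at $X$. The new convex body has centroid $0$, and its section by $E$ is $K|E$.

Call a convex body $K$ \emph{admissible} if $g(K)\in E$ and $L=K\cap E$ lies in $\{x\ge0\}$. For such a body let
\[
m_K=\langle g(K),\xi\rangle,\qquad T_K(s)=|L\cap\{x\ge s\}|/|L| .
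\]
If a body with centroid $0$ is translated so that a lowest point of its section moves to the origin, it becomes admissible, and $|L\cap H_\alpha^+|/|L|$ becomes $T_K(tm_K)$.
\end{remark}

\begin{theorem}\label{main}
Let $K\subset\RR^n$ be a convex body with $g(K)=0$, let $E$ be a subspace of dimension $k\ge2$, and let $\xi\in E$ be a unit vector. Let $L$ be $K\cap E$ or $K|E$, and let $\alpha\in(-1,n)$. Then
\[
C_1(\alpha,k,n)\le\frac{|L\cap H_\alpha^+|}{|L|}\le C_2(\alpha,k,n),
\]
where
\[
C_1(\alpha,k,n)=\begin{cases}
\Big(\frac{k-\alpha(n-k+1)}{n+1}\Big)^k,&\alpha\in(-1,0],\\[3pt]
\Big(\frac{k}{n+1}\Big)^k(1+\alpha)^{k-1}(1-n\alpha),&\alpha\in(0,1/n),\\[3pt]
0,&\alpha\in[1/n,n),
\end{cases}
\]
and
\[
C_2(\alpha,k,n)=\begin{cases}
1-\Big(\frac{k(1+\alpha)}{n+1}\Big)^k,&\alpha\in(-1,0],\\[3pt]
\Phi(\lambda_*),&\alpha\in(0,n).
\end{cases}
\]
Here $\lambda_*$ is given by Theorem \ref{const}. Every bound is attained, both for sections and for projections. If $\alpha>0$ and the upper bound is attained, then $L$ is the convex hull of a $(k-1)$-dimensional convex body $B$ orthogonal to $\xi$ and a translate of $\lambda_*B$ lying higher in the direction $\xi$.
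\end{theorem}

\begin{theorem}\label{const}
Let $2\le k\le n$ and $\alpha\in(0,n)$. The function $\Phi$ in \eqref{Phi} has exactly one point of maximum $\lambda_*$ on $[0,\infty]$. Let $\alpha_n$ be the solution in $(0,n)$ of
\[
\sum_{j=0}^{n-1}\Big(\frac{n+1}{n-\alpha}\Big)^j=n^2 .
\]
If $k=n$ and $\alpha\ge\alpha_n$, then $\lambda_*=0$ and $\Phi(\lambda_*)=\big(\frac{n-\alpha}{n+1}\big)^n$. In all other cases $\lambda_*$ is the only zero of $\Phi'$ in $(0,\infty)$.
\end{theorem}

For example, $\alpha_2=1$, in agreement with \cite{SY}, and $\alpha_3=(11-\sqrt{33})/4$. As $n\to\infty$ we have $\alpha_n\sim\log n$. For $(\alpha,k,n)=(1,2,3)$ one finds $\Phi=(1+2\lambda)/(2+\lambda)^2$, so $C_2=1/3$, attained by a triangular prism.

The proof of Theorem \ref{const} does not use Theorem \ref{main}, and we give it last. For Theorem \ref{main} we need one more lemma. By a \emph{body of revolution} we mean a convex body $\{(x,z,y):(x,y)\in D,\ |z|\le\phi(x,y)\}$, where $\phi\ge0$ is concave on a convex body $D\subset\RR^{1+d}$.

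\begin{lemma}\label{affine}
Let $K$ be an admissible body of revolution. Suppose that $\phi(\cdot,0)$ has domain $[x_0,b]$ and is affine there, and let $\lambda=\phi(b,0)/\phi(x_0,0)\in[0,\infty]$. Then $m_K\ge x_0+(b-x_0)m(\lambda)$.
\end{lemma}

\begin{proof}
We may assume $[x_0,b]=[0,1]$. If $\lambda=0$, the claim $m_K\ge1/(n+1)$ follows from \eqref{MR}. Otherwise normalize so that $\phi(1,0)=1$ and $\phi(0,0)=a=1/\lambda$. Let
\[
A_j(a)=\int_0^1\sigma^j(1-\sigma+a\sigma)^p\,d\sigma,\qquad R(a)=\frac{A_d(a)}{A_{d+1}(a)}=\frac1{1-m(1/a)} .
\]
We claim that
\begin{equation}\label{R}
R\text{ is convex on }[0,\infty)\qquad\text{and}\qquad R(a)+(1-a)R'(a)\ge0 .
\end{equation}
Integrating the derivative of $\sigma^{d+1}(1-\sigma+a\sigma)^k$ gives
\[
(d+1)R(a)+(n+1)(a-1)=\frac{a^k}{A_{d+1}(a)}=\frac{(n+1)a}{\widetilde P(1/a)},
\]
where $\widetilde P$ is the polynomial $P$ for $d+1$ in place of $d$. The right side is convex in $a$ because $1/\widetilde P$ is convex. Next, by \eqref{id3} the function $1+(a-1)/R(a)=(k+Y)/(n+1)$ increases with $a$. Its derivative is $(R+(1-a)R')/R^2$, so \eqref{R} holds.

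The line $\{y=0\}$ contains the centroid, so it meets the interior of $D$. A supporting hyperplane of $D$ at $(0,0)$ is therefore transversal to this line. After a shear $x\mapsto x+\langle c,y\rangle$ we may assume $D\subset\{x\ge0\}$. Similarly, there is an affine function $\ell\ge\phi$ on $D$ that agrees with $\phi$ on $\{y=0\}$. The sets $D_u=\{\phi\ge u\ell\}$, $0<u<1$, are convex and contain $e=(1,0)$, and
\[
\phi^p=\int_0^1\ell^p\,\mathbf 1_{D_u}\,pu^{p-1}du .
\]
Use polar coordinates about $e$ in each $D_u$. This writes $\phi^p\,dx\,dy$ as a mixture of measures on segments $\{e+\sigma(X_1-e):0\le\sigma\le1\}$ with $X_1\in D$. The weight on such a segment is $\sigma^d(1-\sigma+a_1\sigma)^p$, where $a_1=\ell(X_1)\ge0$, and its barycenter is $e+(X_1-e)/R(a_1)$.

Consider the affine function
\[
\Lambda=\big(R(a)+(1-a)R'(a)\big)(1-x)+R'(a)(\ell-1).
\]
We have $\Lambda(e)=0$. Since $x\ge0$ at $X_1$, \eqref{R} gives
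\[
\Lambda(X_1)\le R(a)+R'(a)(a_1-a)\le R(a_1).
\]
Thus $\Lambda\le1$ at the barycenter of every segment, and hence at $(m_K,0)$. At that point $\Lambda=R(a)(1-m_K)$, so $m_K\ge m(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the normalization of Remark \ref{norm}, so $0\in L\subset\{x\ge0\}$. Write $T=T_K$. By the Brunn--Minkowski inequality, $T^{1/k}$ is concave on $[0,h_L(\xi)]$.

\emph{The case $\alpha\le0$.} Concavity and \eqref{MSZ} give $T(tm_K)^{1/k}\ge1-t+tk/(n+1)$, which is the lower bound. Since $tL\subset L$, we also have $1-T(tm_K)\ge t^k(1-T(m_K))$. Now \eqref{MSZ} for $-\xi$ gives the upper bound.

\emph{The lower bound for $0<\alpha<1/n$.} By \eqref{MR}, $tm_K<h_L(\xi)$. Take a tangent line to $T^{1/k}$ at $tm_K$, and rescale $x$ so that this line vanishes at $x=1$. Since $T(0)=1$, there is $\beta\in[0,1)$ with
\begin{equation}\label{tangent}
T(x)\le\frac{(1-x)_+^k}{(1-\beta)^{k-1}}\quad(x\ge0),\qquad\text{with equality at }x=tm_K .
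\end{equation}
Let $S_\beta\subset E$ be the simplex with vertices $0$, $\xi$ and $\beta\xi+e_1,\dots,\beta\xi+e_p$, where the $e_i$ form a basis of $E\cap\xi^\perp$. For $x\ge\beta$, the right side of \eqref{tangent} is the proportion of $S_\beta$ above the level $x$. We claim that
\begin{equation}\label{mbound}
m_K\le\frac{(k-1)\beta+d+1}{n+1}.
\end{equation}

Let $\|X\|=\inf\{s>0:X\in sK\}$. Its average over $K$ is $n/(n+1)$, and on $E$ it is the gauge of $L$. Apply Lemma \ref{jensen} with
\[
F(X)=x+\beta(1-\|X\|),\qquad r=1-(1-\beta)\tau\ge\beta .
\]
A uniform point of $L$ can be written as $\theta X'$, where $\|X'\|=1$ and $\theta$ is independent of $X'$ with density $k\theta^{k-1}$ on $[0,1]$. If $Z$ is the $x$-coordinate of $X'$, then $F(\theta X')=\beta+\theta(Z-\beta)$. So the average of $(F-r)_+$ on $L$ is $\mathbb E\,\Gamma(Z)$, where
\[
\Gamma(Z)=\int_0^1\big(\beta+\theta(Z-\beta)-r\big)_+\,k\theta^{k-1}d\theta .
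\]
The function $\Gamma$ is convex, non-decreasing, and zero on $[0,\beta]$. Hence $\Gamma_1(x)=\Gamma(x)+x\Gamma'(x)/k$ is non-decreasing on $[0,\infty)$ and zero on $[0,\beta)$. Also $\Gamma(Z)=\int_0^1\Gamma_1(\theta Z)\,k\theta^{k-1}d\theta$. Therefore
\[
\frac1{|L|}\int_L(F-r)_+=\frac1{|L|}\int_L\Gamma_1(x)=\int T\,d\Gamma_1 .
\]
By \eqref{tangent}, this does not decrease when $L$ and its gauge are replaced by $S_\beta$ and its gauge. On $S_\beta$ we have $F=\beta+(1-\beta)\zeta$, where $\zeta$ is the barycentric coordinate of the vertex $\xi$. The set $\{\zeta\ge1-u\}$ has relative volume $u^k$, so the average of $(F-r)_+$ on $S_\beta$ is $(1-\beta)\tau^{k+1}/(k+1)$. Lemma \ref{jensen} now gives
\[
m_K+\frac{\beta}{n+1}\le r+\frac{(1-\beta)\tau}{k+1}=1-\frac{k(1-\beta)}{n+1},
\]
which is \eqref{mbound}. By \eqref{mbound} and the inequality between the arithmetic and geometric means,
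\[
1-tm_K\ge\frac{1-n\alpha+(k-1)t(1-\beta)}{n+1}\ge\frac{k}{n+1}\Big((1-n\alpha)\,t^{k-1}(1-\beta)^{k-1}\Big)^{1/k}.
\]
Substituting this into the equality in \eqref{tangent} gives $T(tm_K)\ge C_1$.

\emph{The upper bound for $\alpha>0$.} Rescale $x$ so that $tm_K=1$, and suppose that $v:=T(1)\ge\Phi(\lambda_*)$. Then $0<v<1$, because $\Phi(\lambda_*)\ge\Phi(0)>0$. Let $T_*$ be the function $T$ of the body $K_{\lambda_*}$, rescaled in the same way. We will show that $v=\Phi(\lambda_*)$ and $T=T_*$.

Let $\mathcal F$ be the class of admissible bodies of revolution $N$ with $T_N(1)=v$ and $m_N\le1/t$. Schwarz symmetrization in the variable $z$ preserves admissibility, $m_K$ and $T_K$, so we may assume $K\in\mathcal F$.

The class $\mathcal F$ is compact up to the invertible maps $(x,z,y)\mapsto(x+\langle c,y\rangle,c'z,Ay)$, which preserve $m_N$ and $T_N$. To see this, use these maps to make the covariance matrix of $N$ equal to $\operatorname{diag}(\sigma^2,1,\dots,1)$. The chord $[x_0,b]$ of $N$ on the $x$-axis contains $m_N$ and $1$. So its length is at least $1-1/t$, and $b\le n+1$ by \eqref{MR}. Every convex body contains its ellipsoid of inertia and lies in the concentric $(n+1)$-fold dilate of that ellipsoid \cite[Theorem 4.1]{KLS}. Thus $\sigma$ is bounded above and below, and $N$ lies between two balls centered at $g(N)$ whose radii depend only on $n$ and $t$. Blaschke's selection theorem applies. The sections by $E$ converge as well, since $E$ meets the interior of any limit body.

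Among the bodies of $\mathcal F$ that minimize $m_N$, choose one that maximizes $\int_0^{n+1}(T_N-T_*)^2$. Call it $N$, with data $D$ and $\phi$. We show that $\phi(\cdot,0)$ is affine.

Let $\widetilde N=\{(x,y,r):(x,y)\in D,\ 0\le r\le\phi(x,y)\}\subset\RR^{d+2}$ and $\widetilde L=\widetilde N\cap\{y=0\}$, both with the weight $pr^{p-1}$. The affine functions $h$ on $\RR^{d+2}$ form a Euclidean space of dimension $d+3$. On its unit sphere consider the map
\[
h\mapsto\Big(\int_{\widetilde N}\sgn h,\ \int_{\widetilde N}y\sgn h,\ \big\|h|_{\{y=0\}}\big\|\int_{\widetilde L}(\mathbf 1_{\{x\ge1\}}-v)\sgn h\Big)\in\RR^{d+2}.
\]
It is odd and continuous, so it has a zero $h$ by the Borsuk--Ulam theorem. The restriction $h|_{\{y=0\}}$ is not zero. Otherwise $h=\langle c,y\rangle$, and the second component would give $\int_{\widetilde N}|h|=0$. Hence $h$ cuts $\widetilde N$ into two parts of equal mass, and on each part the integrals of $y$ and, over $\widetilde L$, of $\mathbf 1_{\{x\ge1\}}-v$ vanish.

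Up to a non-zero factor, $h=\ell(x,y)-r$ or $h=\ell(x,y)$ with $\ell$ affine. Integrating out $r$, the two parts have densities
\[
f_1=\min(\phi,\ell_+)^p\quad\text{or}\quad f_1=\phi^p\mathbf 1_{\{\ell\ge0\}},\qquad\text{and}\qquad f_2=\phi^p-f_1 .
\]
Each $f_i^{1/p}$ is concave on the convex set where it is positive. For $f_2$ this holds because $(u^p-w^p)^{1/p}$ is concave on $\{u\ge w\ge0\}$, increasing in $u$ and decreasing in $w$. So the $f_i^{1/p}$ define admissible bodies of revolution $N_1$ and $N_2$. Their centroids lie in $E$, so their sections by $E$ have positive volume, and $T_{N_i}(1)=v$.

Since $m_{N_1}+m_{N_2}=2m_N$, both $N_i$ are minimizers in $\mathcal F$. Also $T_N$ is a proper convex combination of $T_{N_1}$ and $T_{N_2}$. By the choice of $N$ and strict convexity, $T_{N_1}=T_{N_2}=T_N$. Thus $f_1(\cdot,0)=\theta\phi(\cdot,0)^p$ almost everywhere, for some $0<\theta<1$. This excludes the second form of $f_1$, and for the first it gives $\theta^{1/p}\phi(\cdot,0)=\ell(\cdot,0)$. So $\phi(\cdot,0)$ is affine.

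Lemma \ref{affine} now gives $1/t\ge m_N\ge x_0+(b-x_0)m(\lambda)$ for the ratio $\lambda$ of $N$. Since $t>1$ and $x_0\ge0$,
\[
\frac{1-x_0}{b-x_0}\ge tm(\lambda),
\]
with strict inequality unless $x_0=0$ and $m_N=1/t$. The left side is the relative height of the cut $\{x=1\}$ in the truncated cone $N\cap E$. Hence $v\le\Phi(\lambda)\le\Phi(\lambda_*)$, which proves the upper bound.

We assumed $v\ge\Phi(\lambda_*)$, so equality holds throughout. Thus $\lambda=\lambda_*$, $x_0=0$, $m_N=1/t$ and $T_N=T_*$. Then $K$ is itself a minimizer, and $T_K=T_*$ by the choice of $N$. It follows that $|L\cap\{x=s\}|^{1/p}$ is affine in $s$ on its support, with ratio $\lambda_*$. The stated form of $L$ follows from the equality case of the Brunn--Minkowski inequality.

\emph{Sharpness.} The upper bound is attained by $K_\infty$ for $\alpha\le0$ and by $K_{\lambda_*}$ for $\alpha>0$. For the lower bound take $K=\conv(S_\beta,\xi+S)$, where $S$ is a $d$-dimensional simplex in $E^\perp$ with centroid $0$. Then $K\cap E=K|E=S_\beta$, $g(K)\in E$, and equality holds in \eqref{mbound}. Choose $\beta=0$ for $\alpha\le0$, and $\beta=1$ for $\alpha\ge1/n$. For $0<\alpha<1/n$ choose $\beta$ with $t(1-\beta)=1-n\alpha$. In this last case $tm_K\ge\beta$, because $kt\le n+1$. In each case $T_K(tm_K)=C_1$.
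\end{proof}

For Theorem \ref{const} we regard $\mu$ as a function of $w=\lambda^k$. The main point is the following property, which does not involve $\alpha$.

\begin{lemma}\label{theta}
On $(0,\infty)$ we have $\mu_{ww}<0$, and $\Theta=-p\mu_w^2/\mu_{ww}-\mu$ is strictly increasing.
\end{lemma}

\begin{proof}
Put $\gamma=1+k/p=2+1/p$. If $d=0$, then $1+\mu=\int_0^1(1+\theta(w-1))^{1/k}d\theta$. So $\mu_{ww}<0$, and the Cauchy--Schwarz inequality gives $\mu_w\mu_{www}>\gamma\mu_{ww}^2$. This is the inequality $\Theta_w>0$.

Now let $d\ge1$, and use the notation of Lemma \ref{poly}. Define
\[
\nu=\frac{\dot\Delta}{\Delta}=\frac{YW}{\Delta},\qquad\rho=\frac U\nu-1=\frac{VG}{W}>0,\qquad\omega=\frac{\dot\nu}{\nu}+k\Big(1-\frac\nu p\Big).
\]
By \eqref{id1} and \eqref{id2}, $I\Delta-YW=V(Y+\eta k)=V(G+ad)>0$. Hence $0<\nu<I<p$. Since $\mu_w$ is a constant multiple of $\Delta\lambda^{-p}$, we obtain
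\[
w\mu_{ww}=-\frac{p-\nu}{k}\,\mu_w<0,\qquad\Theta=\frac{p\dot\mu}{p-\nu}-\mu,\qquad\dot\Theta=\frac{p\nu\dot\mu}{(p-\nu)^2}\,\omega .
\]
So we must prove that $\omega>0$.

Differentiating $\Delta=1+M+\eta V$ gives $\eta\dot V=YW-(1+a)V$, and so $\eta\dot W=2VG-YW$. Also $\omega=I+\dot W/W-\gamma\nu$. With \eqref{id1}, this yields
\begin{equation}\label{om}
\eta\omega=2\rho-Y+\eta I-\eta\gamma\nu=2\rho-2Y+(d+1)a-\eta\gamma\nu .
\end{equation}
From $1+\rho=U/\nu$ and $\dot U=-\nu\Delta$ we get
\begin{equation}\label{rho}
\dot\rho=k\rho-U/p-(1+\rho)\omega .
\end{equation}
Differentiate the second form of \eqref{om}, insert \eqref{rho}, and use \eqref{om} again to eliminate $2Y-(d+1)a$. The result is
\[
\eta\dot\omega+(3+2\rho+\eta\gamma\nu)\omega=2(k+1)\rho+2\Big(1-\frac1p\Big)U-\gamma\nu+\eta\gamma k\nu\Big(1-\frac\nu p\Big).
\]
Since $U\ge\nu$, the right side is at least
\[
\Omega:=2(k+1)\rho-\frac{3\nu}{p}+\eta\gamma k\nu\Big(1-\frac\nu p\Big).
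\]
We show that $\Omega>0$ for all $\lambda\ge1$, and at every zero of $\omega$ with $\lambda<1$. Then $\omega(1)>0$, and $\dot\omega$ has the sign of $\lambda-1$ at every zero of $\omega$. So there can be no first zero on either side of $1$, and the lemma follows.

\emph{Step 1: $\lambda\ge1$.} Here $\eta\ge0$, so $Y\le I/M$ and $\Delta\ge1+M\ge kM/p$. With the bounds for $V$ and $W$ in Lemma \ref{poly}, this gives
\[
\frac\rho\nu=\frac{VG\Delta}{YW^2}\ge\frac{G}{kM}.
\]
Also $\gamma k(1-\nu/p)\ge2M$, since $\nu<I$. Therefore
\[
\frac\Omega\nu>\frac2M+2\eta(1+M)-\frac3p .
\]
If $M\le2I$, then $M\le2p/3$ and we are done. If $M>2I$, then \eqref{id1} gives $aM\le U+\eta IM\le IG<MG/2$. This means $\eta(M+2)>1$, so $\Omega/\nu>2/p+1-3/p\ge0$.

\emph{Step 2: $\rho\ge1$ for $\lambda<1$.} Put $\ep=-\eta>0$ and $\kappa=\ep M=1-G\in(0,1)$. By \eqref{id1},
\begin{equation}\label{Ylow}
Y\ge2+2\ep+\ep I .
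\end{equation}
By continuity in $d$ we may assume $d>1$. Then $\rho(1)=(d+1)/2>1$ by \eqref{om}. So it suffices to show that $\eta\dot\rho>0$ wherever $\rho=1$. At such a point, \eqref{om}, \eqref{rho} and \eqref{Ylow} give
\[
\eta\dot\rho=2Y+2\ep I-4-\ep(k+2U)\ge\ep(3+I-M-2\delta),\qquad\delta:=\ep V=U-I .
\]
The equation $VG=W$ gives $\delta=\kappa(M+1)/(2-\kappa)$, and hence $(3-2\kappa)\delta\le M+1$. Multiplying \eqref{Ylow} by $M$ gives $(1-\kappa)I\ge2M+2\kappa-\delta$. Together these yield
\[
(1-\kappa)(3+I-M-2\delta)\ge2-\kappa+\kappa M>0 .
\]

\emph{Step 3: $\lambda<1$ and $\omega=0$.} By Step 2, $\nu\le U/2$. Since $U<k\le2p$, we get $\gamma\nu<U+1=I+\ep V+1$. Also $\ep^2V<\ep^2M(M+1)<1+\ep$. So \eqref{om} and \eqref{Ylow} give
\[
2\rho=Y+\ep I-\ep\gamma\nu>1+\ep I\ge1+\tfrac23p\ep .
\]
Here we used that $I$ decreases in $\lambda$ and that $I(1)=p(d+1)/(d+2)$, by \eqref{id1}. Combining this with $\rho\ge1$ gives $2\rho>\frac54+\frac12p\ep$. Finally, $\gamma k\nu(1-\nu/p)\le\gamma kp/4\le p(k+1)/2$. Hence $\Omega>\frac54(k+1)-3>0$.
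\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
Since $\mu$ increases from $\mu(0)=-1/(n+1)$, we have $1+t\mu>0$. Let $\Psi(w)=(1+t\mu)^k$. Then
\[
\Psi''=kt^2(1+t\mu)^{k-2}\,|\mu_{ww}|\,(\Theta-1/t).
\]
By Lemma \ref{theta} there is $w_0\in[0,\infty]$ such that $\Psi''<0$ on $(0,w_0)$ and $\Psi''>0$ on $(w_0,\infty)$. As $1-\Phi=(\Psi(w)-1)/(w-1)$, we have
\[
-\Phi_w=\frac1{(w-1)^2}\int_1^w(u-1)\Psi''(u)\,du ,
\]
with value $\Psi''(1)/2$ at $w=1$.

If $w_0>1$, this is negative for $w\le w_0$, and the integral is strictly increasing for $w>w_0$. If $w_0<1$, it is positive for $w\ge w_0$, and the integral is strictly increasing for $w<w_0$. If $w_0=1$, it has the sign of $w-1$. So $\Phi'$ has at most one zero in $(0,\infty)$, and at such a zero it changes from positive to negative. It remains to examine the endpoints.

As $\lambda\to\infty$, \eqref{id3} gives
\[
1-\Phi=\Big(\frac{tk}{n+1}-\frac\alpha\lambda\Big)^k+O(\lambda^{-2}).
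\]
So $\Phi(\lambda)>\Phi(\infty)$ for large $\lambda$, and the maximum is not at $\infty$.

If $k<n$, then $\mu'(0)=d/(n^2-1)>0$. So $\Phi'(0)>0$, and the maximum is at an interior point.

If $k=n$, then $P=(1-\lambda^n)/(1-\lambda)$. With $s=(n-\alpha)/(n+1)$, \eqref{id3} gives
\[
\Phi(\lambda)=s^n+s^{n-1}(1-s)\Big(n^2-\sum_{j=0}^{n-1}s^{-j}\Big)\lambda^n+O(\lambda^{n+1})\qquad(\lambda\to0).
\]
The sum increases with $\alpha$, from $n((1+1/n)^n-1)<n^2$ to $\infty$, so $\alpha_n$ is well defined. For $\alpha<\alpha_n$ the function $\Phi$ increases near $0$, and the maximum is at an interior point. For $\alpha>\alpha_n$ it decreases near $0$, and hence everywhere. For $\alpha=\alpha_n$ it is non-increasing by continuity, and strictly decreasing because $\Phi'$ has at most one zero in $(0,\infty)$.
\end{proof}

\end{document}
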